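\documentclass[10pt]{amsart}
\usepackage{fullpage, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cov}{\operatorname{cov}(\mathrm{null})}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathrm{II}_1}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
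\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\SSy}{SSy}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Embeddings and ultrapowers of elementarily equivalent $\mathrm{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 03C20, 03C66, 03E15, 03E17}
\keywords{$\T$ factor, elementary equivalence, ultrapower, standard system, continuum hypothesis}

\begin{abstract}
For any separable $\T$ factor $\N$, we realize inclusion between countable sets of reals as embeddability between separable elementary extensions of $\N$. In particular, every $\T$ factor is elementarily equivalent to continuum many separable factors none of which embeds in an amplification of another, and the separable models of its theory cannot be classified by real numbers. Under the continuum hypothesis all these models have isomorphic ultrapowers. In the random real model we prove the opposite: every complete theory of $\T$ factors has continuum many separable models no two of which have isomorphic ultrapowers over $\NN$, and the hyperfinite $\T$ factor is determined by its ultrapower. Thus a question of Farah, Hart and Sherman and a question of Fang and Hadwin are independent of ZFC.
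\end{abstract}

\maketitle

\section{Introduction}

This paper is about how different two separable $\T$ factors can be when they have the same first-order theory. Our starting point is a theorem of Farah, Hart and Sherman \cite[Theorem 4.3]{FHS}, which makes two assertions. First, every $\T$ factor $\N$ is elementarily equivalent to continuum many nonisomorphic separable factors $\M$. Second, if $\N$ is separable and the continuum hypothesis (CH) holds, then $\M^\U \simeq \N^\U$ for all such $\M$ and every free ultrafilter $\U$ on $\NN$. We strengthen the first assertion and show that CH cannot be dropped from the second.

Much is known about the class of all separable $\T$ factors. It cannot be classified by countable structures \cite{ST}, its embeddability order is very rich \cite{PV}, and it contains continuum many factors with nonisomorphic ultrapowers \cite{BCI}. These results do not allow one to prescribe the theory, and in the last one the theories are distinct. For an arbitrary prescribed theory we know of no published improvement on \cite{FHS}; see the accounts in \cite{GH,Pe}.

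We first attach to every countable set of reals a separable elementary extension of $\N$, in a Borel way. Equal sets give isomorphic factors and an inclusion of sets gives an elementary embedding. When the inclusion fails, there is no embedding at all, even into an amplification (Theorem \ref{T:order}). So every theory has continuum many pairwise nonembeddable separable models, and its isomorphism relation is never smooth. This part needs no extra set theory.

We then turn to ultrapowers over $\NN$. It was left open in \cite[Section 4]{FHS} whether, without CH, elementarily equivalent separable $\T$ factors must have isomorphic ultrapowers of this kind. We work under the inequality $\dd < \cov$, which holds in the random real model. We show that \emph{every} $\T$ factor is then elementarily equivalent to continuum many separable factors whose ultrapowers are pairwise nonisomorphic, \emph{whichever} ultrafilters on $\NN$ are used (Theorem \ref{T:main}). Under the same inequality, the hyperfinite factor $\R$ is the only separable factor with an ultrapower isomorphic to $\R^\U$ (Theorem \ref{T:R}). Fang and Hadwin \cite{FH} had asked whether $\R$ has this property, and \cite{FHS} gives the opposite answer under CH.

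The set-theoretic idea comes from Shelah \cite{Sh}, who showed that consistently two elementarily equivalent countable structures have no isomorphic ultrapowers over $\NN$. Goto \cite{Go} obtained this from $\dd < \cov$. Their structures are designed for the purpose, whereas we must work inside a theory about which nothing is known. To do so we encode finite structures uniformly in all $\T$ factors, building on \cite{FJP,AG}. We then use Shelah's idea to recover an entire theory of second-order arithmetic from the ultrapower. Section \ref{S:back} contains background on models of arithmetic, and one recursion-theoretic construction is left to an appendix.

\section{Models of arithmetic and the factors they describe} \label{S:back}

\subsection{Conventions}
We use continuous model theory as in \cite{BBHU,FHS}. Variables range over the operator norm unit ball $\M_1$. Distances, density and separability refer to $\|\cdot\|_2$, and $\prec$ denotes an elementary submodel. An \emph{amplification} of $\M$ is a nonzero corner of some $\MM_l(\M)$. \emph{All ultrafilters are free ultrafilters on $\NN$}, and ``most $i$'' means all $i$ in some member of the ultrafilter at hand. A family of separable factors is \emph{Borel} if its members come with generating sequences of contractions whose $*$-moments are Borel functions of the index.

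\subsection{Factors from models of arithmetic}
Fix a countable, uniformly dense set of formulas, which we call \emph{basic}. We include the real and imaginary parts of traces of $*$-monomials, and the finitely many formulas constructed in Section \ref{SS:codes}.

Let $\N$ be a separable $\T$ factor. Let $Q$ be the unital $*$-algebra over $\QQ(i)$ generated by a countable dense subset of $\N_1$, and put $Q_1 = Q \cap \N_1$. Number the elements of $Q$, and code rationals by natural numbers as usual. Let $\A_0$ be the expansion of $(\NN,+,\times)$ by the following:
\begin{itemize}
\item the algebraic operations of $Q$, and the set $Q_1$;
\item the relation $\|a\|_2<r$, for $a \in Q$ and $r \in \QQ$;
\item for each basic $\varphi$, the relation $\varphi^\N(\bar a)<r$, for $\bar a$ in $Q_1$ and $r \in \QQ$.
\end{itemize}
Let $T_\N$ be the classical theory of $\A_0$, regarded as a subset of $\NN$. Every model $\A$ of $T_\N$ is an elementary extension of $\A_0$, and is called \emph{nonstandard} if the extension is proper. Nonstandard models satisfy \emph{overspill}: a definable set that contains all standard numbers contains a nonstandard one.

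A countable $\A \vDash T_\N$ embeds elementarily in an ultrapower $\A_0^\W$. Each $a \in Q_1(\A)$ is then represented by a sequence in $Q_1$, and so determines a contraction $[a] \in \N^\W$. We write $\N(\A)$ for the von Neumann algebra generated by these contractions. Their moments can be read from $\A$, so $\N(\A)$ does not depend on the embedding and is a Borel function of $\A$. Note that $\N(\A_0)=\N$.

\begin{lemma} \label{L:hull}
The elements $[a]$ are dense in $\N(\A)_1$, and $\N \prec \N(\A) \prec \N^\W$. An elementary embedding $\A \to \BB$ induces an elementary embedding $\N(\A) \to \N(\BB)$.
\end{lemma}

\begin{proof}
The integer multiples $m[a]$ form a $*$-algebra over $\QQ(i)$. Suppose $m[a]$ is a contraction. For each rational $\eps>0$, the statement $(\exists b \in Q_1)\, \|ma-b\|_2<\eps$ holds in $\A_0^\W$, hence in $\A$. Density now follows from Kaplansky's theorem.

Similarly, if $\varphi$ is basic and $\inf_y \varphi([\bar a],y)<r$ in $\N^\W$, then $\A \vDash (\exists b \in Q_1)\, \varphi(\bar a,b)<r$. The Tarski--Vaught test gives $\N(\A) \prec \N^\W$. For the remaining assertions, place $\A_0 \prec \A \prec \BB$ in a single ultrapower.
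\end{proof}

In particular, for basic $\varphi$ and $r \in \QQ$, the value $\varphi^{\N(\A)}([\bar a])$ is at most $r$ if $\A \vDash \varphi(\bar a)<r$, and at least $r$ otherwise.

\subsection{Standard systems}
The \emph{standard system} $\SSy(\A)$ of a nonstandard model consists of the intersections with $\NN$ of the subsets of $\A$ definable with parameters. A set $X \subseteq \NN$ is \emph{arithmetical in} $Y_1,\dots,Y_n$ if it is definable in $(\NN,+,\times,Y_1,\dots,Y_n)$. By an \emph{ideal} we mean a countable family $\X$ of subsets of $\NN$ that contains every set arithmetical in finitely many of its members.

The next lemma is classical; see \cite[Chapter 15]{Ka} and \cite{Ma}.

\begin{lemma} \label{L:sat}
To each ideal $\X$ containing $T_\N$ one can associate a countable nonstandard $\A_\X \vDash T_\N$, well defined up to isomorphism, with $\SSy(\A_\X)=\X$. If $\X \subseteq \Y$, then $\A_\X$ embeds elementarily in $\A_\Y$. A copy of $\A_\X$ can be obtained as a Borel function of an enumeration of $\X$.
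\end{lemma}

\begin{proof}
Call a model $\X$-saturated if it has two properties. The complete types of its finite tuples belong to $\X$. And whenever $p(x,\bar y) \in \X$ is a set of formulas and $p(x,\bar a)$ is finitely satisfiable, $p(x,\bar a)$ is realized.

Every consistent set of formulas in $\X$ has a completion in $\X$. So we can choose an increasing sequence of complete types $p_n(x_0,\dots,x_n) \in \X$ extending $T_\N$, attending in turn to the countably many realization requirements. Their union describes a countable $\X$-saturated model $\A_\X$. The construction is Borel if we always take the first suitable member of $\X$.

Back-and-forth gives uniqueness, and its forward half gives the embeddings. The trace on $\NN$ of a set definable from $\bar a$ is computable from the type of $\bar a$, so $\SSy(\A_\X) \subseteq \X$. For the converse, realize the type prescribing the standard binary digits of $x$ according to a given $X \in \X$.
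\end{proof}

An ideal also gives a structure $(\NN,\X)$ for second-order arithmetic, in which set variables range over $\X$. We will need many theories of such structures.

\begin{proposition} \label{P:ideals}
There are sentences $\Psi_r$ of second-order arithmetic, for rational $r \in (0,1)$, with the following property. For each $Y \subseteq \NN$ and each real $s \in (0,1)$, there is an ideal $\X \ni Y$ such that $(\NN,\X)$ satisfies $\Psi_r$ for all $r>s$ and for no $r<s$.
\end{proposition}

The proof involves no operator algebras and is given in the appendix.

\section{Embeddings between elementarily equivalent factors} \label{S:emb}

We now recover $\SSy(\A)$ from $\N(\A)$, by an invariant that is monotone under embeddings. Playing property (T) against separability is a familiar device. The closest precedents are \cite{Oz} and the twisted group factors of \cite{NPS}, on which the proof in \cite{FHS} rests.

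Let $\Lambda$ be the group of $5 \times 5$ integer matrices
$$\begin{pmatrix} 1 & v & z \\ 0 & g & w \\ 0&0&1 \end{pmatrix}, \qquad g \in SL_3(\ZZ),$$
and let $\zeta$ be the central element with $g=1$, $v=0$, $w=0$, $z=1$. The subgroups $\{w=0,z=0\}$ and $\{v=0,z=0\}$ are copies of $SL_3(\ZZ) \ltimes \ZZ^3$, which has property (T) \cite{BHV}. Every power of $\zeta$ is a commutator of elements of these two subgroups, so every element of $\Lambda$ is a product of six elements of their union. A sufficiently almost invariant vector is therefore uniformly almost invariant under all of $\Lambda$. Thus $\Lambda$ has property (T).

Let $\Sp(\M)$ be the set of all eigenvalues of $\pi(\zeta)$, as $\pi$ ranges over the homomorphisms $\Lambda \to U(\MM_l(\M))$, $l \geq 1$. A representation in a corner can be extended by the trivial representation, so
\begin{equation} \label{E:mono}
\M \text{ embeds in an amplification of } \tilde\M \quad \Longrightarrow \quad \Sp(\M) \subseteq \Sp(\tilde\M).
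\end{equation}
If $\beta$ is a Gaussian rational of $\A$ whose modulus is below some standard number, we write $\st(\beta)$ for the complex number infinitely close to it.

\begin{proposition} \label{P:sp}
If $\A \vDash T_\N$ is countable and nonstandard, then $\Sp(\N(\A))$ consists of the points of the unit circle $\TT$ of the form $\st(\beta)$.
\end{proposition}

\begin{proof}
Fix generators $s_1=\zeta,s_2,\dots,s_k$ of $\Lambda$ and a computable list of all words in the $s_j^{\pm 1}$ that equal $1$ in $\Lambda$. Let $e$ be a $k$-tuple of $l \times l$ matrices over $Q_1$. Call it a \emph{$\nu$-representation} if $\|w(e)-1\|_2<1/\nu$ for the first $\nu$ words $w$ on the list, inverses being read as adjoints. For fixed $l$, this relation between $e$ and $\nu$ is definable in $\A_0$. If it holds in $\A$ with $\nu$ nonstandard, then $s_j \mapsto [e_j]$ defines a homomorphism $\Lambda \to U(\MM_l(\N(\A)))$.

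Each $m$th root of unity is the scalar image of $\zeta$ in a finite-dimensional unitary representation: take an eigenspace of $\zeta$ in the regular representation of $\Lambda$ reduced modulo $m$. Since $\N$ contains all matrix algebras, $\A_0$ satisfies the following statement. For every $\nu \geq 1$ and every Gaussian rational $\beta$ with $\bigl||\beta|-1\bigr|<1/\nu$, there is a $\nu$-representation $e$ with $l=1$ and $\|e_1-\beta\|_2<2/\nu$. If $\beta$ is in $\A$ and $\st(\beta) \in \TT$, overspill lets us apply this with a nonstandard $\nu$. Hence $\st(\beta) \in \Sp(\N(\A))$.

Conversely, let $\alpha \neq 1$ be an eigenvalue of $\pi(\zeta)$, with eigenprojection $p \in \MM_l(\N(\A))$. As $p$ commutes with $\pi$, we may assume $\pi$ is trivial on $1-p$. Thus $(\pi(\zeta)-1)(\pi(\zeta)-\alpha)=0$. By property (T) there is a rational $\eps>0$ such that, in any unitary representation of $\Lambda$, a unit vector moved at most $2\eps$ by each $s_j$ lies within $\|p\|_2/2$ of an invariant vector. Choose matrices $e_j$ over $Q_1(\A)$ with $\|[e_j]-\pi(s_j)\|_2<\eps$.

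Approximating $\pi$ and $\alpha$ more closely, we find for every standard $\nu \geq 1$ a $\nu$-representation $e'$ and a Gaussian rational $\beta$ such that, in $\A$,
$$\max_j \|e'_j-e_j\|_2<\eps, \qquad |\beta| \leq 2, \qquad \|(e_1'-1)(e'_1-\beta)\|_2<1/\nu.$$
By overspill this is also possible for a nonstandard $\nu$. We obtain a representation $\pi'$, within $2\eps$ of $\pi$ on the generators, with $(\pi'(\zeta)-1)(\pi'(\zeta)-\st(\beta))=0$.

The representation $\xi \mapsto \pi(g)\xi\pi'(g)^*$ on $L^2(\MM_l(\N(\A)))$ has an invariant vector $\xi$ with $\|\xi-1\|_2 \leq \|p\|_2/2$. Then $p\xi \neq 0$ and $p\xi\,\pi'(\zeta)=\alpha\, p\xi$. So $(\alpha-1)(\alpha-\st(\beta))=0$, and $\alpha=\st(\beta)$.
\end{proof}

For $X \subseteq \NN$, let $\alpha_X$ be the point of the upper half of $\TT$ with real part $\sum_{n \in X}4^{-n-1}$. One can compute approximations to $\alpha_X$ from initial segments of $X$, and conversely. Carrying out these computations in $\A$, we get
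\begin{equation} \label{E:ssy}
X \in \SSy(\A) \iff \alpha_X \in \Sp(\N(\A)).
\end{equation}
This lets us transfer to $\T$ factors an argument that Marker \cite{Ma} and Coskey and Kossak \cite{CK} used for countable structures.

\begin{theorem} \label{T:order}
Let $\N$ be any separable $\T$ factor. There is a Borel family of separable elementary extensions $\M_a$ of $\N$, indexed by sequences $a \in (2^\NN)^\NN$, such that:
\begin{enumerate}
\item if $\ran a = \ran b$, then $\M_a \simeq \M_b$;
\item if $\ran a \subseteq \ran b$, then $\M_a$ embeds elementarily in $\M_b$;
\item if $\ran a \not\subseteq \ran b$, then $\M_a$ does not embed in any amplification of $\M_b$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $n \geq 0$, consider the tuples $(X_0,\dots,X_n)$ such that $X_0$ is arithmetical in $T_\N,X_1,\dots,X_n$. They form a Borel set with countable sections in the variable $X_0$, hence a meager set. By the Kuratowski--Mycielski theorem \cite[Theorem 19.1]{Ke}, there is a Cantor set $K \subseteq 2^\NN$ no member of which is arithmetical in $T_\N$ and finitely many other members. Identifying $2^\NN$ with $K$, we may use $K^\NN$ as the index set.

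Let $\X_a$ be the ideal generated by $T_\N$ and $\ran a$. It has an enumeration that is Borel in $a$, and $\X_a \cap K=\ran a$. Put $\M_a=\N(\A_{\X_a})$. Lemmas \ref{L:hull} and \ref{L:sat} give everything except (3), which follows from \eqref{E:mono} and \eqref{E:ssy}.
\end{proof}

\begin{remark}
Every $\T$ factor has a separable elementary submodel, so the theorem applies to every complete theory of $\T$ factors.
\begin{enumerate}
\item Constant sequences give $\cc=2^{\aleph_0}$ separable models, none of which embeds in an amplification of another.
\item The embeddability order on the separable models contains $(\mathcal P(\NN),\subseteq)$. It also contains every partial order of size at most $\cc$ in which each element has countably many predecessors.
\item Equality of countable sets of reals is Borel reducible to both isomorphism and bi-embeddability of the separable models. So neither relation is smooth, or even reducible to a countable Borel equivalence relation (see \cite{CK}).
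\end{enumerate}
\end{remark}

\section{Finite structures inside $\T$ factors} \label{S:codes}

The invariant $\Sp$ says nothing about ultrapowers, since $\Sp(\M^\U)$ is always the whole circle. We will use definable discrete structures instead. Everything in this section is proved in ZFC.

\subsection{Frames}
Let $F_n$ be the structure whose elements are the \emph{numbers} $0,\dots,n$ and the \emph{sets} $s \subseteq \{0,\dots,n-1\}$. Its finite relational language $L$ has predicates for numbers and sets, for order and membership, and for the graphs of addition, multiplication and the size function $|s|$. A \emph{frame} is an $L$-structure satisfying the following finitely many first-order properties of the $F_n$.
\begin{itemize}
\item The numbers form a discrete linear order with a first and a last element.
\item Addition and multiplication are partial functions on the numbers, obeying the usual recursions for as long as the values exist. Also $x \leq x \cdot x$ whenever the product is defined.
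\item A set is determined by its members, which are numbers other than the last. The size of a set is a number, and there is an empty set of size $0$.
\item Any member can be removed from a set, lowering its size by one. Any nonmember other than the last number can be added, raising its size by one.
\end{itemize}
A frame may also have elements that are neither numbers nor sets. If it has none, it is \emph{pure}. A pure frame with finitely many numbers is finite.

A number is \emph{standard} if it has finitely many predecessors. A set of standard size $k$ has at most $k$ members. Every finite collection of numbers other than the last is a set, with the correct size. If there are infinitely many numbers, the standard ones form a copy of $(\NN,+,\times)$.

\subsection{Codes} \label{SS:codes}
Call a group of unitaries \emph{regular} if its nonidentity elements have trace zero. Distinct elements of such a group are at distance $\sqrt2$.

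In the next proof, the use of quantum expanders to define commutants follows Farah, Jekel and Pi \cite{FJP}. The use of the multiplicative unitary to define a group follows Ando and Goldbring \cite{AG}.

\begin{lemma} \label{L:code}
There are formulas $\varphi(x,\bar z) \geq 0$ and $\varphi_S(\bar x,\bar z)$, $S \in L$, with the following property. Let $\M$ be a $\T$ factor and $H \subset U(\M)$ a finite regular group, equipped with an arbitrary $L$-structure. Then for some tuple $c$ in $\M_1$,
$$\varphi(x,c)=\dist(x,H) \quad (x \in \M_1), \qquad \varphi_S(\bar h,c)= \begin{cases} 0 & \text{if } H \vDash S(\bar h), \\ 1 & \text{otherwise.} \end{cases}$$
For all values of $\bar z$, the formula $\varphi$ is $1$-Lipschitz in $x$, and the $\varphi_S$ are Lipschitz in $\bar x$ with a universal constant.
\end{lemma}

\begin{proof}
Any two regular embeddings of a finite group in $U(\M)$ are unitarily conjugate, since they extend to trace-preserving embeddings of a finite-dimensional algebra. So we may assume that $H=\lambda(H)$ is the left regular representation in $B=\B(\ell^2H)$, where $B=B \otimes 1 \subset B \otimes B \subset \M$ unitally.

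By Hastings' theorem \cite{Has}, there is a universal constant $C$ such that every matrix algebra contains unitaries $u_1,u_2$ with $\|y-\tau(y)\|_2^2 \leq C^2 \sum_j\|[y,u_j]\|_2^2$ for all matrices $y$. (The theorem covers all large dimensions, and the others are absorbed in $C$.) Choose such unitaries in $B$, and write $\M=B \otimes P$. Tensoring the inequality with $L^2(P)$ gives $\|y-E_P(y)\|_2 \leq C\sum_j \|[y,u_j]\|_2$ on $\M$. Therefore
$$\psi(x)=\sup_y \Bigl(\|[x,y]\|_2-2C\sum_j\|[y,u_j]\|_2\Bigr)$$
vanishes on $B_1$. Averaging over $U(P)$ shows that $\psi(x) \geq \|x-E_B(x)\|_2$ for all $x \in \M_1$.

Let $W=\sum_h e_{hh} \otimes \lambda_h$, let $F \in B \otimes B$ be the flip, and put
$$\beta(x)=1-\re\tau\bigl((WxW^*)^*\,xFxF\bigr).$$
This is nonnegative and $3$-Lipschitz on $\M_1$. Write $x \in B_1$ as $\sum_h\lambda_hf_h$ with $f_h$ diagonal. Then $WxW^*=\sum_h \lambda_hf_h \otimes \lambda_h$ and $xFxF=x \otimes x$, so
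$$1-\beta(x)=\sum_h \|f_h\|_2^2\, \re\tau(\lambda_h^*x), \qquad \sum_h\|f_h\|_2^2 \leq 1.$$
Thus $\beta$ vanishes on $H$. If $\beta(x)<1$, some $h$ has $\re\tau(\lambda_h^*x) \geq 1-\beta(x)$, and so $\|x-\lambda_h\|_2^2 \leq 2\beta(x)$. In all cases $\dist(x,H) \leq 2\sqrt{\beta(x)}$ on $B_1$. It follows that $\varphi_0=\psi+2\sqrt{\beta+3\psi}$ vanishes on $H$ and dominates $\dist(\cdot,H)$ on $\M_1$. Take $\varphi(x)=\inf_y(\varphi_0(y)+\|x-y\|_2)$, with parameters $u_1,u_2,W,F$.

Now let $S$ be $k$-ary. Let $K$ be the vector space over $\ZZ/2$ with basis $\{\delta_{\bar h} : \bar h \in H^k\}$, and let $\Gamma=K \rtimes H^k$, where $H^k$ translates the basis. Embed $\B(\ell^2\Gamma)$ unitally in $\M$. There are unitaries $v_1,\dots,v_k$ conjugating $H$ to its $k$ coordinate copies in $\lambda(\Gamma)$. Put $y(\bar x)=\prod_j v_jx_jv_j^*$ and $d=\lambda(\delta_1)$, so that $y(\bar h)\,d\,y(\bar h)^*=\lambda(\delta_{\bar h})$.

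Let $\chi: K \to \{\pm1\}$ be the character with $\chi(\delta_{\bar h})=1$ exactly when $S(\bar h)$ holds. Let $V$ be multiplication by the function $(a,\bar h) \mapsto \chi(a)$ on $\Gamma$. Then $(\lambda(\delta_{\bar h})V)^2=\chi(\delta_{\bar h})1$, so we can take
$$\varphi_S(\bar x)=\tfrac12-\tfrac12\re\tau\bigl((y(\bar x)\,d\,y(\bar x)^*V)^2\bigr),$$
with new parameters $v_1,\dots,v_k,d,V$.
\end{proof}

\begin{definition}
A tuple $c$ in a $\T$ factor is a \emph{code} if $\varphi(\cdot,c)$ is the distance to a regular group $Z(c)$, possibly infinite, on which each $\varphi_S(\cdot,c)$ takes only the values $0$ and $1$. We make $Z(c)$ an $L$-structure by interpreting $S$ as the zero set of $\varphi_S(\cdot,c)$.
\end{definition}

There is a single formula $\eta(\bar z) \geq 0$ whose zeros, in any $\T$ factor, are the codes. Indeed, by completeness, $\varphi(\cdot,c)$ is the distance to a nonempty closed set exactly when
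$$\sup_x\inf_y\max\bigl(\varphi(y,c),\,\bigl|\varphi(x,c)-\|x-y\|_2\bigr|\bigr)=0$$
(see \cite[Section 9]{BBHU}). Given this, a $C$-Lipschitz formula $f$ vanishes on that set exactly when $|f(\bar x)| \leq C\sum_j\varphi(x_j,c)$ everywhere. Apply this to $\|x^*x-1\|_2$, $\varphi(xy^*,c)$, $|\tau(x)-\tau(x)^2|$ and $\varphi_S-\varphi_S^2$. We count $\varphi$, the $\varphi_S$ and $\eta$ among the basic formulas.

\subsection{Codes in ultrapowers}
We need the stability of finite groups, due to Gowers and Hatami \cite{GoH} and De Chiffre, Ozawa and Thom \cite{DOT}. In a $\T$ factor it holds without enlarging the algebra, and we recall the argument in this form.

\begin{lemma} \label{L:stab}
Let $G$ be a finite group and $\M$ a $\T$ factor. Suppose $\rho:G \to U(\M)$ satisfies $\|\rho(gh)-\rho(g)\rho(h)\|_2 \leq \eps$ for all $g,h$. Then $\rho$ is uniformly within $33\eps$ of a homomorphism $G \to U(\M)$.
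\end{lemma}

\begin{proof}
Work in $\B(\ell^2G) \otimes \M$ with the trace $\operatorname{Tr} \otimes \tau$. The column $V=(|G|^{-1/2}\rho(h^{-1}))_h$ satisfies $V^*V=1$ and $\|\lambda_gV-V\rho(g)\|_2 \leq \eps$. So the projection $p=VV^*$ has trace $1$ and is within $2\eps$ of the average $b$ of the $\lambda_gp\lambda_g^*$. The projection $q=1_{[1/2,1]}(b)$ is a nearest projection to $b$, whence $\|q-p\|_2 \leq 4\eps$. In particular its trace differs from $1$ by at most $16\eps^2$.

The commutant of $\lambda(G)$ is diffuse and contains $q$. Adjusting $q$ there, we may assume that it has trace $1$ and $\|q-p\|_2 \leq 8\eps$. Write $qV=V'|qV|$ with $V'^*V'=1$ and $V'V'^*=q$. Then
$$\|V'-V\|_2 \leq \|1-|qV|^2\|_2+\|qV-V\|_2 \leq 16\eps,$$
and $g \mapsto V'^*\lambda_gV'$ is the required homomorphism.
\end{proof}

Fix a rational $\delta \in (0,1/10)$ so small that moving each $x_j$ by at most $\delta$ changes each $\varphi_S$ by less than $1/4$. For $\A \vDash T_\N$ and a tuple $e$ in $Q_1(\A)$, we attempt to define an $L$-structure $D(e)$ in $\A$. Its universe is
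$$\{a \in Q_1(\A) : \A \vDash \varphi(a,e)<\delta\} \quad \text{modulo} \quad \A \vDash \|a-b\|_2<1/2,$$
and $S(\bar a)$ means $\A \vDash \varphi_S(\bar a,e)<1/2$. We say that $D(e)$ \emph{exists} if this is an equivalence relation on a nonempty set and each $S$ respects it.

Call a subset of $\M^\U$ \emph{small} if it is contained in $\prod_\U E_i$ for some finite sets $E_i \subset \M_1$.

\begin{lemma} \label{L:ultra}
Let $\M=\N(\A)$, and let $c$ be a code in $\M^\U$, represented by $([e_i])_i$ with $e_i$ in $Q_1(\A)$.
\begin{enumerate}
\item For most $i$, $D(e_i)$ exists. There are maps $\rho_i:D(e_i) \to \M_1$ inducing an isomorphism of $L$-structures $\prod_\U D(e_i) \to Z(c)$.
\item For subsets $P_i \subseteq D(e_i)$, the image of $\prod_\U P_i$ is small if and only if most $P_i$ are finite.
\item If $Z(c)$ is small, it is an ultraproduct of finite subgroups of $U(\M)$.
\end{enumerate}
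\end{lemma}

\begin{proof}
(1): Suppose $\A \vDash \varphi(a_i,e_i)<\delta$ for most $i$. Then $([a_i])_i$ is within $\delta$ of a unique point of $Z(c)$. By density, every point of $Z(c)$ is itself represented by such a sequence. Two such sequences determine the same point exactly when $\A \vDash \|a_i-b_i\|_2<1/2$ for most $i$. Likewise $S$ holds at the points determined by $(\bar a_i)$ exactly when $\A \vDash \varphi_S(\bar a_i,e_i)<1/2$ for most $i$. By \L o\'s's theorem, most $D(e_i)$ exist and their ultraproduct is $Z(c)$.

For a class $b \in D(e_i)$, let $\rho_i(b)=[a]$, where $a \in b$ minimizes $\varphi^\M([a],[e_i])$ to within $2^{-i}$. If $(b_i)$ corresponds to $z \in Z(c)$, then a representing sequence for $z$ lies in $b_i$ for most $i$. So $(\rho_i(b_i))_i$ is a zero of $\varphi(\cdot,c)$ within $\delta$ of $z$, and equals $z$.

(2): One direction is immediate from (1). For the other, the points $\rho_i(b)$ are at mutual distance at least $1/2$. If $P_i$ is infinite and $E_i$ is finite, some $b \in P_i$ therefore has $\dist(\rho_i(b),E_i) \geq 1/4$.

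(3): By (2), most $D(e_i)$ are finite. Define the product of $b,b' \in D(e_i)$ to be an element whose image under $\rho_i$ is nearest to $\rho_i(b)\rho_i(b')$. The ultraproduct of these operations is the multiplication of $Z(c)$, so most $D(e_i)$ become groups. Along $\U$, the maps $\rho_i$ are uniformly asymptotically multiplicative and unitary, since a sequence of counterexamples would give a counterexample in $Z(c)$. Perturb their values to unitaries and apply Lemma \ref{L:stab}.
\end{proof}

The lemma applies to any separable $\T$ factor, on taking $\A$ standard. When $\A$ is nonstandard, codes detect its standard system.

\begin{lemma} \label{L:trace}
Let $\A \vDash T_\N$ be countable and nonstandard.
\begin{enumerate}
\item For some $e$, the tuple $[e]$ is a code in $\N(\A)$ and $D(e)$ is a pure frame with infinitely many numbers.
\item Whenever $D(e)$ is a frame with infinitely many numbers, the traces of its sets on its standard numbers are exactly the members of $\SSy(\A)$.
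\end{enumerate}
\end{lemma}

\begin{proof}
(1): Put the structure $F_n$ on a regular cyclic subgroup of $U(\N)$ of the right order, and let $c$ be given by Lemma \ref{L:code}. For $e$ in $Q_1$ close enough to $c$, we have $\eta(e)<1/n$ and $D(e) \simeq F_n$. Thus $\A_0$ satisfies: for every $n \geq 1$ there is $e$ such that $\eta(e)<1/n$ and $D(e)$ is a pure frame with more than $n$ numbers. Apply this in $\A$ with $n$ nonstandard.

(2): The relation ``the $k$th number of $D(e)$ belongs to the set $s$'' is definable in $\A$, using a coded sequence of $k$ successor steps. So all traces lie in $\SSy(\A)$. Conversely, let $X \subseteq \A$ be definable. For each standard $\nu$, there is a set $s$ such that for all $k<\nu$ this relation holds exactly when $k \in X$. Overspill gives such an $s$ for a nonstandard $\nu$.
\end{proof}

\section{Ultrapowers without the continuum hypothesis} \label{S:ultra}

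The cardinal $\dd$ is the least size of a \emph{dominating} family in $\NN^\NN$, that is, one containing an eventual upper bound for every function. The cardinal $\cov$ is the least number of null sets that cover $[0,1]$, or equivalently any nonatomic standard probability space. Both lie between $\aleph_1$ and $\cc$. Adding $\aleph_2$ random reals to a model of CH gives $\dd=\aleph_1<\aleph_2=\cov$; see \cite{Bl}.

\subsection{Recognizing finiteness}
Call a number $a$ in a frame \emph{coverable} if the numbers below $a$ are covered by at most $\dd$ sets $s$ of the frame, each satisfying $|s| \cdot |s| \leq a$. This property is not first-order, but isomorphisms preserve it. The next lemma is our version of the argument in \cite{Sh,Go}.

\begin{lemma} \label{L:cover}
Assume $\dd<\cov$. Let $a=(a_i)$ be a number in an ultraproduct $\prod_\U D_i$ of countable frames.
\begin{enumerate}
\item If most $a_i$ are nonstandard, then $a$ is coverable.
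\item If for most $i$ the number $a_i$ is standard and at least $4^i$, then $a$ is not coverable.
\item Suppose most $D_i$ have infinitely many numbers. Then most $a_i$ are standard if and only if some number $b \geq a$ is not coverable.
\end{enumerate}
\end{lemma}

\begin{proof}
We may discard the indices at which the hypothesis fails.

(1): List the numbers below $a_i$ as $b_{i,0},b_{i,1},\dots$. For $f \in \NN^\NN$, the set $s^f_i=\{b_{i,j} : j \leq f(i)\}$ has standard size, so $|s_i^f| \cdot |s_i^f| \leq a_i$. As $f$ runs through a dominating family, the sets $(s_i^f)_i$ cover the numbers below $a$.

(2): Give $\prod_i\{0,\dots,a_i-1\}$ the product of the uniform measures. Let $s=(s_i)$ satisfy $|s| \cdot |s| \leq a$. For all $i$ in some $J \in \U$, the set $s_i$ has at most $\sqrt{a_i}$ members, so the event $x_i \in s_i$ has probability at most $2^{-i}$. By the Borel--Cantelli lemma, the sequences representing members of $s$ lie in a null set. Since $\dd<\cov$, any $\dd$ such null sets miss some sequence.

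(3): If most $a_i$ are standard, apply (2) to $b_i=a_i+4^i$. Otherwise (1) applies to every $b \geq a$.
\end{proof}

For ultraproducts of matrix algebras, Alekseev and Thom \cite{AT} show that isomorphisms preserve ultraproducts of subalgebras. There the whole unit ball is small. In our setting the difficulty is to preserve smallness, and this is where the set theory enters.

\begin{proposition} \label{P:small}
Assume $\dd<\cov$. Let $\theta:\M^\U \to \tilde\M^\V$ be an isomorphism between ultrapowers of separable $\T$ factors. If $G_i$ are finite subgroups of $U(\M)$, then $\theta(\prod_\U G_i)$ is small.
\end{proposition}

\begin{proof}
Choose $n_i \geq \max(4^i,|G_i|)$. For $m_i$ large, the set $H_i=G_i \times \ZZ/m_i$ can be made into a frame consisting of a copy of $F_{n_i}$ and some further elements, with all elements of $G_i \times \{0\}$ among the numbers.

The relative commutant $G_i' \cap \M$ is a finite direct sum of $\T$ factors, so it contains a unital copy of $\B(\ell^2H_i)$. Identify $H_i$ with the regular group $\lambda(H_i)$ in this copy, and let $c_i$ be a code for the frame $H_i$. The unitary $W_i=\sum_{(g,t) \in H_i}e_{(g,t),(g,t)}\,g$ satisfies
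$$\lambda_{(g,0)}^*W_i\lambda_{(g,0)}W_i^*=g \qquad (g \in G_i).$$
Put $c=(c_i)$ and $W=(W_i)$. Then $c$ is a code with $Z(c)=\prod_\U H_i$, and every element of $\prod_\U G_i$ has the form $x^*WxW^*$ for a number $x \in Z(c)$.

Now $\theta(c)$ is a code, and $\theta$ restricts to an isomorphism of frames $Z(c) \to Z(\theta(c))$. By Lemma \ref{L:ultra}(1), the target is an ultraproduct $\prod_\V D_i$ of countable frames. Its last number is not coverable, by Lemma \ref{L:cover}(2) applied to $Z(c)$. By Lemma \ref{L:cover}(1), most $D_i$ have finitely many numbers. So the numbers of $Z(\theta(c))$ form a small set, by Lemma \ref{L:ultra}(2). The image of this set under $x \mapsto x^*\theta(W)x\theta(W)^*$ is again small, and it contains $\theta(\prod_\U G_i)$.
\end{proof}

\subsection{Three questions}
We can now take up the questions from \cite[Section 4]{FHS}, together with one that links them.

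\smallskip
\textbf{Q.} Does the ultrapower of $\R$ single out $\R$ among separable factors?

\textbf{A.} This is the question of Fang and Hadwin \cite{FH}. Under CH it does not \cite{FHS}. By the next theorem, the question is independent of ZFC.

\begin{theorem} \label{T:R}
Assume $\dd<\cov$. If $\M$ is a separable $\T$ factor and $\M^\V \simeq \R^\U$ for some $\U$ and $\V$, then $\M \simeq \R$.
\end{theorem}

\begin{proof}
Let $\theta:\R^\U \to \M^\V$ be an isomorphism, and let $E \subset \M$ be finite. Realize $\R$ as the group factor of the union of the symmetric groups $S_n$. Choose $n_i$ with $\theta^{-1}(E) \subset \prod_\U L(S_{n_i})$, and put $G=\prod_\U S_{n_i}$. If $(y_i)$ commutes with $G$, then $\max_{g \in S_{n_i}}\|[y_i,g]\|_2 \to 0$ along $\U$, so by averaging we may take $y_i$ to commute with $L(S_{n_i})$. Consequently $E$ commutes with $\theta(G)' \cap \M^\V$.

By Lemma \ref{L:code}, $G=Z(c)$ for a code $c$. By Proposition \ref{P:small}, $\theta(G)=Z(\theta(c))$ is small. Lemma \ref{L:ultra}(3) then gives finite subgroups $G_i \subset U(\M)$ with $\theta(G)=\prod_\V G_i$.

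Let $B_i$ be the linear span of $G_i$. As a finite-dimensional unital $*$-subalgebra of a factor, it satisfies $(B_i' \cap \M)' \cap \M=B_i$. Each $x \in E$ commutes with $\prod_\V(B_i' \cap \M)$, so
$$\|x-E_{B_i}(x)\|_2 \leq \sup_{v \in U(B_i' \cap \M)}\|[x,v]\|_2 \longrightarrow 0 \quad \text{along } \V.$$
Thus $\M$ is approximately finite-dimensional, and $\M \simeq \R$ by the Murray--von Neumann uniqueness theorem.
\end{proof}

\textbf{Q.} For general $\N$, what does an ultrapower of $\N(\A)$ remember beyond the theory of $\N$?

\textbf{A.} Under CH, nothing. Under our hypothesis it remembers the theory of the standard system.

\begin{theorem} \label{T:inv}
Assume $\dd<\cov$. Let $\A,\BB$ be countable nonstandard models of $T_\N$. If $\N(\A)^\U \simeq \N(\BB)^\V$ for some $\U$ and $\V$, then $(\NN,\SSy(\A))$ and $(\NN,\SSy(\BB))$ satisfy the same sentences of second-order arithmetic.
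\end{theorem}

\begin{proof}
Let $\theta$ be the isomorphism. Take $e$ in $\A$ as in Lemma \ref{L:trace}(1), and regard $c=[e]$ as a code in $\N(\A)^\U$. By Lemma \ref{L:ultra}, $Z(c)$ is not small, and there are tuples $e_i$ in $\BB$ with
\begin{equation} \label{E:frames}
D(e)^\U \simeq Z(c) \simeq Z(\theta(c)) \simeq \prod\nolimits_\V D(e_i).
\end{equation}
In particular most $D(e_i)$ are pure frames.

Suppose most $D(e_i)$ had finitely many numbers. Then they would be finite, and Lemma \ref{L:ultra}(2,3) would make $Z(\theta(c))$ an ultraproduct of finite unitary groups. Proposition \ref{P:small}, applied to $\theta^{-1}$, would make $Z(c)$ small, a contradiction.

So Lemma \ref{L:cover}(3) applies to both ends of \eqref{E:frames}. It describes the ultraproduct of the standard numbers in terms invariant under isomorphism. Adding a predicate for the standard numbers to each frame, we therefore have
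$$(D(e),\NN)^\U \simeq \prod\nolimits_\V (D(e_i),\NN).$$

A sentence $\Psi$ of second-order arithmetic translates into a first-order sentence $\Psi^*$ about such pairs. Restrict number quantifiers to the new predicate, let set quantifiers range over the sets of the frame, and read equality of sets as agreement on the predicate. By Lemma \ref{L:trace}(2), $\Psi^*$ holds in $(D(e),\NN)$ exactly when $\Psi$ holds in $(\NN,\SSy(\A))$. Likewise, for most $i$, it holds in $(D(e_i),\NN)$ exactly when $\Psi$ holds in $(\NN,\SSy(\BB))$. \L o\'s's theorem finishes the proof.
\end{proof}

\textbf{Q.} Must elementarily equivalent separable $\T$ factors have isomorphic ultrapowers for \emph{some} ultrafilters on $\NN$?

\textbf{A.} Under CH they must, for all ultrafilters \cite{FHS}. Under our hypothesis this fails in every theory, and for as many models as possible.

\begin{theorem} \label{T:main}
Assume $\dd<\cov$, and let $\N$ be any $\T$ factor. There are $\cc$ separable $\T$ factors $\M_s$, all elementarily equivalent to $\N$, such that for $s \neq t$:
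\begin{enumerate}
\item $\M_s^\U \not\simeq \M_t^\V$ for all free ultrafilters $\U,\V$ on $\NN$;
\item $\M_s$ does not embed in any amplification of $\M_t$.
\end{enumerate}
If $\N$ is separable, the $\M_s$ can be taken to be elementary extensions of $\N$.
\end{theorem}

\begin{proof}
Passing to an elementary submodel, we may assume that $\N$ is separable. Choose distinct sets $X_s \subseteq \NN$ for $s \in (0,1)$. Let $\X_s$ be an ideal given by Proposition \ref{P:ideals} for the real $s$ and a set coding both $T_\N$ and $X_s$. Put $\M_s=\N(\A_{\X_s})$. If $s<r<t$ with $r$ rational, then $\Psi_r$ holds in $(\NN,\X_s)$ and fails in $(\NN,\X_t)$. Theorem \ref{T:inv} gives (1).

For (2) we thin out the family. The map $t \mapsto \{s \neq t : X_s \in \X_t\}$ has countable values, and our hypothesis implies $\cc \geq \aleph_2$. Hajnal's free set theorem \cite{Haj} says that such a map has a free set of size $\cc$, that is, a set of indices within which $X_s \notin \X_t$ whenever $s \neq t$. For these indices, (2) follows from \eqref{E:mono} and \eqref{E:ssy}.
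\end{proof}

\begin{remark}
The hypothesis of Theorems \ref{T:R} and \ref{T:main} cannot be weakened to the failure of CH. Under Martin's axiom there is an ultrafilter $\U$ for which the ultrapower of every countable structure in a countable language is saturated \cite{ER}. Applying this to $\A_0$ shows that $\N^\U$ is $\cc$-saturated, of density character $\cc$, for every separable $\T$ factor $\N$. For this $\U$, the theory of $\N$ determines $\N^\U$.
\end{remark}

We have not been able to settle the following.

\begin{question}
If CH fails, must there be \emph{some} $\U$ and elementarily equivalent separable $\T$ factors with $\M^\U \not\simeq \N^\U$? Can Theorem \ref{T:order} be improved to a Borel reduction of graph isomorphism to isomorphism of the separable models of every complete theory of $\T$ factors?
\end{question}

\appendix

\section{Proof of Proposition \ref{P:ideals}}

We have no control over the given set $Y$, so $s$ must be recorded in a feature of $\X$ that no single member can disturb. We use the accuracy with which all functions in $\X$ can be guessed from one member. The construction is an arithmetical version of a tree forcing of the kind used by Goldstern and Shelah \cite{GS}.

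Let $\exp_l$ be the $l$-fold iterate of $x \mapsto 2^x$. Put $k_0=2$ and $k_n=\exp_n(k_{n-1})$. A function $x \in \NN^\NN$ is \emph{tame} if for some $l$ we have $x(n) \leq \exp_l(k_n)$ for all $n$. A \emph{slalom of width $w$} is a sequence of finite sets $S(n) \subset \NN$ with $|S(n)| \leq w(n)$. It \emph{captures} $x$ if $x(n) \in S(n)$ for all large $n$. Functions and slaloms are coded by subsets of $\NN$, and $\oplus$ denotes the usual join. Let $\Psi_r$ be the sentence:
\begin{quote}
There is $Y$ such that every tame function is captured by a slalom of width $2^{k_n^r}$ that is arithmetical in $Y$.
\end{quote}
In any $(\NN,\X)$, the phrase ``$S$ is arithmetical in $Y$'' is expressed by saying that, for some $n$, there is a set that codes $Y$ and its first $n$ Turing jumps and computes $S$.

\begin{lemma} \label{L:step}
Let $s \in (0,1)$ be computable from $Y$. There is a tame function $g$ such that:
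\begin{enumerate}
\item for $r<s$, no slalom of width $2^{k_n^r}$ arithmetical in $Y$ captures $g$;
\item every tame function arithmetical in $Y \oplus g$ is captured by a slalom of width $2^{2k_n^s}$ arithmetical in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m_n=\lfloor 2^{k_n^s} \rfloor$. By the growth of $k_n$, for each $l$ and $\eps>0$ we have, for all large $n$,
\begin{equation} \label{E:growth}
\prod_{j<n}(\exp_l(k_j)+1) \leq m_n^{\eps/2}, \qquad \prod_{j \leq n} m_j \leq m_n^2.
\end{equation}
Consider nonempty trees of finite sequences $t$ with $t(j)<m_j$. Such a tree is \emph{$\eps$-fat} if every node has an extension, of some length $n$, with at least $m_n^\eps$ immediate successors. These extensions can then be found with arbitrarily large length. A \emph{condition} is a tree that is arithmetical in $Y$ and $\eps$-fat for some rational $\eps>0$.

We describe countably many requirements. For each, we show that any condition contains a condition all of whose branches meet it. We then take a decreasing sequence of conditions handling all requirements, and let $g$ be a common branch, which exists by compactness.

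For (1), the requirement given by a slalom $S$ and a number $n_0$ is that $g(n) \notin S(n)$ for some $n \geq n_0$. In an $\eps$-fat condition, choose a node of length $n \geq n_0$ with at least $m_n^\eps>2^{k_n^r}$ immediate successors. Pick one whose last entry is outside $S(n)$, and keep only the nodes comparable with it.

For (2), fix $l$ and an arithmetical formula $\sigma$. Let $x_g(j)$ be the least $a \leq \exp_l(k_j)$ satisfying $\sigma(Y,g,j,a)$, or $0$ if there is none. Every tame function arithmetical in $Y \oplus g$ has this form. The requirement is that $x_g$ be captured as in (2).

Let $p$ be an $\eps$-fat condition. We use the effective form of the Baire property of arithmetical sets, that is, the forcing theorem for arithmetical Cohen forcing on $p$. It gives a sequence of dense sets $O_j \subseteq p$, closed under extension, and a function $v(j,t) \leq \exp_l(k_j)$, both arithmetical in $Y$, with the following property. If a branch $g$ of $p$ meets every $O_i$, and $t \in O_j$ is an initial segment of $g$, then $x_g(j)=v(j,t)$.

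We build a subtree $q$ recursively, starting at the root. Above the current node choose a node $t$, of a length $n$ satisfying \eqref{E:growth}, with at least $m_n^\eps$ immediate successors in $p$. Call $t$ \emph{marked}. Extend each immediate successor to a node $u \in O_0 \cap \dots \cap O_n$. By \eqref{E:growth}, at least $m_n^{\eps/2}$ of these nodes $u$ give the same sequence $(v(j,u))_{j<n}$. Call this sequence the \emph{color} of $t$, keep those nodes $u$, and repeat the procedure above each of them. Let $q$ consist of the initial segments of the nodes kept. If we always make the first possible choice, $q$ is arithmetical in $Y$. It is $\eps/2$-fat, it branches only at marked nodes, and each of its branches meets every $O_i$.

For a branch $g$ of $q$, the value $x_g(j)$ is entry $j$ of the color of the first marked node on $g$ of length greater than $j$. This node is determined by $g(0),\dots,g(j)$. So the possible values of $x_g(j)$ form a set $S(j)$ of size at most $\prod_{i \leq j}m_i$, and $S$ is arithmetical in $Y$. By \eqref{E:growth}, $S$ has width $2^{2k_j^s}$ once finitely many of its terms are replaced by the empty set.
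\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ideals}]
Let $Y_0$ code $Y$ and $s$. Put $Y_{l+1}=Y_l \oplus g_l$, where $g_l$ is given by Lemma \ref{L:step} for $Y_l$. Let $\X$ consist of the sets arithmetical in some $Y_l$. By Lemma \ref{L:step}(1), $\Psi_r$ fails in $(\NN,\X)$ for $r<s$.

We claim that every tame $x$ arithmetical in $Y_l$ is captured by a slalom of width $2^{2lk_n^s}$ arithmetical in $Y_0$. This is clear for $l=0$. If $x$ is tame and arithmetical in $Y_{l+1}$, it is captured by a slalom $S$ of width $2^{2k_n^s}$ arithmetical in $Y_l$. After deleting from $S(n)$ the values above the tame bound for $x$, the function $n \mapsto \sum_{a \in S(n)}2^a$ is tame. By induction it is captured by a slalom $S'$ of width $2^{2lk_n^s}$ arithmetical in $Y_0$. For each $n$, take the union of those sets coded in $S'(n)$ that have at most $2^{2k_n^s}$ elements. This gives a slalom of width $2^{2(l+1)k_n^s}$ capturing $x$, and proves the claim.

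If $r>s$, then for each $l$ we have $2lk_n^s \leq k_n^r$ for all large $n$. Hence $Y_0$ witnesses $\Psi_r$.
\end{proof}

\end{document}
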